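\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{model}{Model}
\newtheorem{assumption}{Assumption}
\newtheorem{hypothesis}{Hypothesis}
\newtheorem{algo}{Algorithm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Nor}{\mathcal{N}}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\st}{\theta^\star}
\newcommand{\bt}{\bar\theta}
\newcommand{\hatt}{\hat\theta}
\newcommand{\id}{\mathbf{I}}
\newcommand{\ms}{\boldsymbol{\Sigma}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\df}{\operatorname{def}}
\newcommand{\poly}{\operatorname{poly}}

\title{Robust Regression up to the Computational Threshold:\\ Optimal Sample Size in Nearly-Linear Time}
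\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $d$-dimensional linear regression from $n$ samples, an $\eps$ fraction of which are adversarial, when the covariates have an unknown second moment matrix of condition number at most $\kappa$. We give an algorithm with prediction error $O(\sigma(\sqrt{\eps\kappa}+\sqrt{d/n}))$ whenever $\eps\kappa$ and $d/n$ are below a constant. It runs in time $\tO(nd)$ once $n\ge d\kappa$, needs no moment above the second, and allows the noise to depend on the covariates. Error $O(\sigma\sqrt{\eps\kappa})$ thus takes $O(d/(\eps\kappa))$ samples, which is optimal. The best previous bound was $\tO(d/\eps^4)$, for Gaussian covariates.

We also study the range of the algorithm. Once $\eps\kappa$ exceeds a constant, degree-$D$ tests need $\Omega(\eps^2d^2/D)$ samples to detect even an almost noiseless Gaussian model. This gives a negative answer, for low-degree methods, to a question of Adil, B\l{}asiok, Chen and Sridharan. If that testing problem is hard for all efficient algorithms, then for $\eps\ge d^{-1/2+\Omega(1)}$ our rate and range are optimal in our model at every polynomial sample size. For $\eps\lesssim d^{-1/2}$, we remove the dependence on $\kappa$ in polynomial time.
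\end{abstract}

\section{Introduction}

In linear regression we observe draws of $(X,y)\in\R^d\times\R$ and estimate
\[\st:=\arg\min_\theta\ \E(y-\ip{X}{\theta})^2 .\]
Error is measured in the prediction norm $\norm{\theta-\st}_{\ms}$, where $\ms=\E XX^\top$. Under \emph{strong contamination}, an adversary first inspects the sample and replaces an $\eps$ fraction of it.

The statistically optimal error does not depend on the conditioning of $\ms$, but the guarantees of known fast algorithms do. Suppose $\mu\id\preceq\ms\preceq L\id$, let $\kappa=L/\mu$, and let $\sigma$ be the noise level. Jambulapati, Li, Schramm and Tian \cite{JLST21} gave two algorithms. The first is accelerated and uses few samples, but has error $\sigma\kappa\sqrt\eps$ and needs $\eps\kappa^2\lesssim1$. The second has error $\sigma\sqrt{\eps\kappa}$ when $\eps\kappa\lesssim1$, but is slower and uses more than $d^2$ samples. Adil, B\l{}asiok, Chen and Sridharan \cite{ABCS26} reduced the latter sample size to $\tO(d/\eps^4)$ for Gaussian covariates, and asked what is possible when $\eps\kappa\gg1$.

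\subsection{Our results}

\paragraph{Robust linear regression.} Our main result improves on all of these algorithms at once. We call $X$ \emph{$L^1$-$L^2$ equivalent} if $\E|\ip Xv|\gtrsim\norm v_{\ms}$ for all $v$. This is weaker than the $2$-to-$4$ hypercontractivity assumed in \cite{JLST21}.

\begin{theorem}[informal, see Theorem~\ref{thm:main}]\label{thm:i1}
Suppose $X$ is $L^1$-$L^2$ equivalent and $\xi=y-\ip X\st$ satisfies $\E\xi^2XX^\top\preceq\sigma^2\ms$. If $\eps\kappa$ and $d/n$ are below a constant, there is an algorithm that runs in time $\tO(nd+d\sqrt{nd\kappa})$ and has error $O(\sigma(\sqrt{\eps\kappa}+\sqrt{d/n}))$.
\end{theorem}

The term $\sigma\sqrt{d/n}$ is the classical minimax rate for uncorrupted Gaussian data. So the sample size in the last row below is optimal for its error. The table is for constant failure probability, and only the earlier sample bounds hide logarithms.

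\begin{center}\small
\begin{tabular}{llllll}
\hline
 & Covariates & Samples & Time ($\tO$) & Error & Range\\ \hline
\cite{CAT20} & $2$-to-$4$ & $d/\eps$ & $nd\kappa/\eps^6$ & $\sigma\kappa\sqrt\eps$ & $\eps\kappa^2\lesssim1$\\
\cite{JLST21} & $2$-to-$4$ & $d/\eps$ & $nd\sqrt\kappa$ & $\sigma\kappa\sqrt\eps$ & $\eps\kappa^2\lesssim1$\\
\cite{JLST21} & $2$-to-$4$ & $d^2/\eps^3+d/\eps^4$ & $nd\sqrt\kappa/\eps$ & $\sigma\sqrt{\eps\kappa}$ & $\eps\kappa\lesssim1$\\
\cite{ABCS26} & Gaussian & $d/\eps^4$ & $nd\sqrt\kappa/\eps$ & $\sigma\sqrt{\eps\kappa}$ & $\eps\kappa\lesssim1$\\
Theorem~\ref{thm:i1} & $L^1$-$L^2$ & $d/\eps$ & $nd$ & $\sigma\sqrt{\eps\kappa}$ & $\eps\kappa\lesssim1$\\
Theorem~\ref{thm:i1} & $L^1$-$L^2$ & $d/(\eps\kappa)$, $\kappa\le d$ & $nd+d^2/\sqrt\eps$ & $\sigma\sqrt{\eps\kappa}$ & $\eps\kappa\lesssim1$\\ \hline
\end{tabular}
\end{center}

\paragraph{The computational threshold.} Ideally there would be no restriction on $\kappa$. We achieve this for $\eps\lesssim d^{-1/2}$, and give evidence that it is impossible for larger $\eps$.

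\begin{theorem}[informal, see Theorem~\ref{thm:free}]\label{thm:i2}
In the same model, if $\eps\sqrt d$ and $d/n$ are below a constant, a polynomial-time algorithm has error $O(\sigma(\sqrt\eps+\eps\sqrt d+\sqrt{d/n}))$ for every $\kappa$.
\end{theorem}

\begin{theorem}[informal, see Theorems~\ref{thm:ld} and~\ref{thm:hard}]\label{thm:i3}
There is a contaminated Gaussian model with signal strength $\Theta(\min(1,\sqrt{\eps\kappa}))$ that degree-$D$ tests cannot detect from $d\le N\ll\eps^2d^2/D$ samples. Once $\eps\kappa$ exceeds a constant, its noise can be arbitrarily small.

Suppose this testing problem is hard for polynomial time, and let $\eps\ge d^{-1/2+\Omega(1)}$. Then in the model of Theorem~\ref{thm:i1}, with any polynomial number of samples, efficient estimators have error $\Omega(\sigma\sqrt{\eps\kappa})$. Once $\eps\kappa$ exceeds a constant, they cannot achieve error $\poly(d)\,\sigma$.
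\end{theorem}

The previous low-degree bound was $\widetilde\Omega(\min\{d\eps^2\kappa^2,\eps^2d^2\})$ samples \cite{ABCS26}, and that paper asks whether $\tO(d\eps^2\kappa^2)$ samples suffice when $1/\eps\ll\kappa\le\sqrt d$. Theorem~\ref{thm:i3} shows that for low-degree methods they do not, when $\kappa$ is polynomially smaller than $\sqrt d$. Together, the three theorems place the threshold for error $O(\sigma)$ at $\eps\min(\kappa,\sqrt d)\approx1$.

The low-degree bound is unconditional. Its consequences for general algorithms rest on Hypothesis~\ref{hyp}. Two questions remain open. We do not know whether the term $\eps\sqrt d$ in Theorem~\ref{thm:i2} is necessary. Also, our hardness for unrestricted polynomial sample size extends to $2$-to-$q$ hypercontractive covariates for every $q<4$, but not to $q=4$.

\paragraph{Lipschitz generalized linear models.} The same tools strengthen the other two results of \cite{JLST21}. These require $\eps\kappa^2\lesssim1$, and take time $\tO(nd\sqrt\kappa)$ for smooth losses and $\tO(nd\sqrt\kappa/\eps)$ for Moreau envelopes.

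\begin{theorem}[informal, see Theorem~\ref{thm:glm}]
For a convex $1$-Lipschitz link and $\ms\preceq L\id$, the $\mu$-regularized population minimizer can be estimated to $\ell_2$ error $O(\sqrt{L(\eps+d/n)}/\mu)$ in time $\tO(nd)$. Neither smoothness nor a bound on $L/\mu$ is needed.
\end{theorem}

\subsection{Prior work}

Efficient robust regression was initiated by \cite{KKM18,PSBR20,DKK19,DKS19}. Sum-of-squares algorithms avoid dependence on $\kappa$ by using certifiable moment bounds and more samples \cite{KKM18,BP21}. Hopkins and Tiegel \cite{HT26} obtain $\kappa$-free guarantees from uncertified fourth moments, with dimension-dependent loss and $d^{O(1)}$ samples. Their covariance estimator works in the same range $\eps\lesssim d^{-1/2}$ as Theorem~\ref{thm:i2}. For Gaussians, $\tO(\eps^2d^{2+2\beta}+d^{1+\beta})$ samples suffice to precondition, for any fixed $\beta>0$ \cite{DHPT25}. So our Gaussian sample lower bound is nearly tight. Oliveira, Rico and Thompson \cite{ORT22} allow dependent noise, under fourth moments and $\eps\kappa^2\lesssim1$.

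The closest algorithm to ours is that of Pensia, Jog and Loh \cite{PJL20}, who filter the covariates and then minimize a Huber loss. They assume independent noise, fourth moments and $\kappa=O(1)$. We borrow this filter-then-Huber design, and from \cite{JLST21} we take the distance-halving scheme and the analysis in the $\ms$ norm. Our hard instance uses the hidden-direction method of \cite{DKS17}, with moments matched conditionally on the label as in \cite{DKS19,ABCS26}.

\subsection{Techniques}

\paragraph{Upper bounds.} A Huber loss with a common threshold of order $\sigma$ can be biased when the noise is asymmetric or dependent. We give each sample its own threshold $\tau_i=|y_i-\ip{X_i}{\bt}|+\tau$, where $\bt$ is the current estimate, and filter the vectors $\tau_iX_i$.

The filter then controls the outliers' gradients at every $\theta$ simultaneously, so one filtering pass and one convex solve halve the error. Moreover, a clean sample is clipped at $\st$ only if $|\ip{X_i}{\bt-\st}|>\tau$, however large its noise. Clipping merely downweights the \emph{fixed} vector $\xi_iX_i$. We therefore never need the uniform fourth-moment bound responsible for the sample sizes in \cite{JLST21,ABCS26}. Discarded clean samples are accounted for in the $\ms$ geometry, so only the outliers cost a factor $\sqrt\kappa$.

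\paragraph{Lower bounds.} Outliers of size $\eps^{-1/2}$ in a direction of variance $1/\kappa$ can cancel a conditional mean of order $\sqrt\eps$. When $\eps\kappa\gg1$, this hides the entire signal and leaves room to match the second and third moments too. To rule out larger sample sizes, we note that the empirical distribution of a small Gaussian sample already satisfies our assumptions, and can be resampled at will.

\section{Preliminaries}

\subsection{Notation}

For positive definite $\mm$, let $\ip uv_{\mm}=u^\top\mm v$ and $\norm v_{\mm}^2=\ip vv_{\mm}$. The \emph{deficit} of weights $w\in[0,1]^n$ is $\df(w)=\frac1n\sum_i(1-w_i)$. We write
\[\eta:=\eps+d/n .\]
The Huber function $H_\tau(x)$ equals $x^2/2$ for $|x|\le\tau$ and $\tau|x|-\tau^2/2$ otherwise. Its derivative $\psi_\tau$ clips to $[-\tau,\tau]$.

The letters $c,C$ denote positive constants that may change between lines and depend at most on the parameter $a$ below. The notation $\tO$ hides polylogarithmic factors in $n$, $\kappa$, $1/\delta$ and $R_0/\sigma$, where $\delta\le\frac12$ is the failure probability and $R_0$ is an initial distance bound. In the upper bounds we assume $\eps n\ge\log(1/\delta)$. Since $\eps$ is only an upper bound on the corruption rate, this can be arranged by adding $\log(1/\delta)/n$ to it.

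\subsection{Statistical models}

\begin{model}[strong contamination]\label{m:cont}
An adversary sees $n$ independent draws of $(X,y)$ and replaces at most $\eps n$ of them arbitrarily. We observe the result $\{(X_i,y_i)\}_{i\in[n]}$.
\end{model}

\begin{model}[linear regression]\label{m:reg}
We have $y=\ip X\st+\xi$ and $\ms=\E XX^\top$. For known $\mu,L,\sigma,a>0$:
\begin{enumerate}
\item $\mu\id\preceq\ms\preceq L\id$, and we set $\kappa=L/\mu$;
\item $\E|\ip Xv|\ge a\norm v_{\ms}$ for all $v$;
\item $\E\xi X=0$ and $\E\xi^2XX^\top\preceq\sigma^2\ms$.
\end{enumerate}
\end{model}

By H\"older's inequality, the bound $\E\ip Xv^4\le C_{2\to4}\norm v_{\ms}^4$ implies item 2 with $a=C_{2\to4}^{-1/2}$. Independent centered noise of variance at most $\sigma^2$ satisfies item 3. So Model~\ref{m:reg} contains both regression models of \cite{JLST21}.

\subsection{Regularity assumptions}

Our upper bounds use one probabilistic lemma, proved in Appendix~\ref{app}.

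\begin{lemma}\label{lem:stab}
Let $Z_1,\dots,Z_n$ be independent copies of $Z\in\R^d$ with $\E ZZ^\top\preceq\id$. With probability at least $1-\delta/8$ there are $E,E'\subseteq[n]$, with $|E|\le C\eps n$ and $|E'|\le C\eta n$, such that:
\begin{enumerate}
\item $\frac1n\sum_{i\notin E'}Z_iZ_i^\top\preceq C\id$;
\item for every $w\in[0,1]^n$ vanishing on $E$, every unit $v$, and both $\phi(x)=x$ and $\phi(x)=|x|$,
\[\Big|\frac1n\sum_iw_i\phi(\ip{Z_i}v)-\E\phi(\ip Zv)\Big|\le C\sqrt{\df(w)+\eta}.\]
\end{enumerate}
\end{lemma}

For every observed sample, corrupted or not, put $\xi_i=y_i-\ip{X_i}\st$.

\begin{assumption}[deterministic regularity]\label{as}
There are a partition $[n]=G\cup B$ with $|B|\le C\eps n$, and a set $G'\subseteq G$ with $|G'|\ge(1-C\eta)n$, such that for all $v\in\R^d$ and all $w\in[0,1]^n$ supported on $G$:
\begin{enumerate}
\item $\frac1n\sum_{i\in G'}X_iX_i^\top\preceq C\ms$ and $\frac1n\sum_{i\in G'}\xi_i^2X_iX_i^\top\preceq C\sigma^2\ms$;
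\item $\norm{\frac1n\sum_iw_i\xi_iX_i}_{\ms^{-1}}\le C\sigma\sqrt{\df(w)+\eta}$;
\item $\big|\frac1n\sum_iw_i|\ip{X_i}v|-\E|\ip Xv|\big|\le C\sqrt{\df(w)+\eta}\,\norm v_{\ms}$.
\end{enumerate}
\end{assumption}

\begin{proposition}\label{prop:as}
Under Models~\ref{m:cont} and~\ref{m:reg}, Assumption~\ref{as} holds with probability at least $1-\delta/4$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:stab} to $\ms^{-1/2}X$ and to $\sigma^{-1}\xi\ms^{-1/2}X$, on the sample before corruption. Let $B$ consist of the corrupted indices and the two sets $E$. Obtain $G'$ from $G$ by removing the two sets $E'$.
\end{proof}

Item 3 and Cauchy--Schwarz give a constant $c_0>0$ with the following property. If $w$ is supported on $G$ and $\df(w)+\eta\le c_0$, then for all $v$,
\begin{equation}\label{eq:low}
\frac1n\sum_iw_i|\ip{X_i}v|\ge\frac a2\norm v_{\ms},\qquad
\frac1n\sum_iw_i\ip{X_i}v^2\ge\frac{a^2}4\norm v_{\ms}^2 .
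\end{equation}

\subsection{Filtering and finite-sum minimization}

We use two known subroutines.

\begin{fact}[\cite{DHL19}; {\cite[Section 2.5]{JLST21}}]\label{f:filter}
There are an absolute constant $c>0$ and an algorithm $\mathsf{Filter}$, with inputs $z_1,\dots,z_n\in\R^d$ and $\Lambda>0$, that runs in time $O(nd\log^3n\log(n/\delta))$ and has the following guarantee. Suppose some unknown $H\subseteq[n]$ satisfies $|H^c|\le cn$ and $\frac1n\sum_{i\in H}z_iz_i^\top\preceq\Lambda\id$. Then with probability $1-\delta$ it returns $w\in[0,1]^n$ with $\df(w)\le2|H^c|/n$ and $\frac1n\sum_iw_iz_iz_i^\top\preceq C\Lambda\id$.
\end{fact}

\begin{fact}[Katyusha, \cite{AZ17}]\label{f:kat}
Let $\Psi(\theta)=\frac1n\sum_if_i(\theta)+\frac\lambda2\norm{\theta-\bt}_2^2$, where $f_i$ is convex and $L_i$-smooth and $\frac1n\sum_iL_i\le\bar L$. Suppose $\Psi(\bt)-\min\Psi\le\Delta$. A point of expected suboptimality at most $\Delta'$ can be found with $O((n+\sqrt{n\bar L/\lambda})\log(2+\Delta/\Delta'))$ gradients of individual $f_i$, and $O(d)$ further time per gradient.
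\end{fact}

Unequal $L_i$ reduce to the uniform case by splitting $f_i$ into $\lceil L_i/\bar L\rceil$ equal parts.

\section{Linear regression}

Throughout this section, Assumption~\ref{as} holds and $K$ is a sufficiently large constant. The constants $C$ in the proofs do not depend on $K$. Define
\[R_\star:=\sigma\big(\sqrt{\eps\kappa}+\sqrt{d/n}\big).\]

\subsection{Halving the distance to $\st$}

\begin{algo}[$\mathsf{Halve}(\bt,R)$]\
\begin{enumerate}
\item Set $\tau=K(R+\sigma)$, $r_i=y_i-\ip{X_i}\bt$ and $\tau_i=|r_i|+\tau$.
\item Compute $w=\mathsf{Filter}(\{\tau_iX_i\}_{i\in[n]},\Lambda)$, where $\Lambda=C\tau^2L$ is the bound in \eqref{eq:H}.
\item Using Fact~\ref{f:kat}, return a point that minimizes $\Psi$ to additive error $R^2/K$, where
\[\Phi(\theta)=\frac1n\sum_iw_iH_{\tau_i}(y_i-\ip{X_i}\theta),\qquad\Psi(\theta)=\Phi(\theta)+\frac\mu{2K}\norm{\theta-\bt}_2^2 .\]
\end{enumerate}
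\end{algo}

\begin{lemma}\label{lem:halve}
Suppose $\eps\kappa\le K^{-4}$, $d/n\le K^{-4}$, $\norm{\bt-\st}_{\ms}\le R$ and $R\ge K^2R_\star$. With probability $1-\delta$, $\mathsf{Halve}$ returns $\theta$ with $\norm{\theta-\st}_{\ms}\le R/2$, in time $\tO(nd+d\sqrt{nd\kappa})$.
\end{lemma}

\begin{proof}
Let $s=\eta+R^2/\tau^2\le2K^{-2}$ and $I(v)=\{i\in G':|\ip{X_i}v|\le\tau/2\}$. By Assumption~\ref{as}.1 and Markov's inequality,
\begin{equation}\label{eq:I}
|I(v)^c|\le Csn\quad\text{whenever }\norm v_{\ms}\le R .
\end{equation}
Put $H=I(\bt-\st)$. Since $\xi_i-r_i=\ip{X_i}{\bt-\st}$,
\begin{equation}\label{eq:res}
|\xi_i|+\tfrac12\tau\le\tau_i\le|\xi_i|+\tfrac32\tau\quad\text{for all }i\in H .
\end{equation}

\emph{Filtering.} By \eqref{eq:res}, Assumption~\ref{as}.1 and $\sigma\le\tau$,
\begin{equation}\label{eq:H}
\frac1n\sum_{i\in H}\tau_i^2X_iX_i^\top\preceq C(\sigma^2+\tau^2)\ms\preceq C\tau^2L\id .
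\end{equation}
So Fact~\ref{f:filter} applies. Except with probability $\delta/2$, it gives
\begin{equation}\label{eq:w}
\df(w)\le Cs,\qquad\frac1n\sum_{i\in[n]}w_i\tau_i^2X_iX_i^\top\preceq C\tau^2L\id .
\end{equation}

\emph{The gradient at $\st$.} We have $-\nabla\Phi(\st)=\frac1n\sum_iw_i\psi_{\tau_i}(\xi_i)X_i$. For $i\in G$, write $w_i\psi_{\tau_i}(\xi_i)=u_i\xi_i$ with $u_i\in[0,1]$, and set $u_i=0$ on $B$. By \eqref{eq:res} we may take $u_i=w_i$ on $H$, so $\df(u)\le Cs$. By Assumption~\ref{as}.2 and $\tau\ge K\sigma$, the terms in $G$ have total $\ms^{-1}$ norm at most
\[C\sigma\sqrt s\le C(R_\star+\sigma R/\tau)\le CR/K .\]
For the terms in $B$, let $\norm v_{\ms}=1$, so that $\norm v_2^2\le1/\mu$. Cauchy--Schwarz and \eqref{eq:w} give
\[\frac1n\sum_{i\in B}w_i\tau_i|\ip{X_i}v|\le\sqrt{\frac{|B|}n}\sqrt{\frac{C\tau^2L}\mu}\le C\tau\sqrt{\eps\kappa}\le C\big(KR\sqrt{\eps\kappa}+KR_\star\big)\le\frac{CR}K .\]
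Hence $\norm{\nabla\Phi(\st)}_{\ms^{-1}}\le CR/K$.

\emph{Curvature.} Let $\norm v_{\ms}=R/2$. For $i\in H\cap I(v)$, \eqref{eq:res} shows that both $\xi_i$ and $\xi_i-\ip{X_i}v$ lie in $[-\tau_i,\tau_i]$, where $H_{\tau_i}$ is quadratic. Every other term of $\Phi$ lies above its tangent at $\st$. By \eqref{eq:I} and \eqref{eq:w}, the restriction of $w$ to $H\cap I(v)$ has deficit at most $Cs$, so \eqref{eq:low} applies to it. Thus for large $K$,
\[\Phi(\st+v)-\Phi(\st)\ge\ip{\nabla\Phi(\st)}v+\frac1{2n}\sum_{i\in H\cap I(v)}w_i\ip{X_i}v^2\ge-\frac{CR^2}K+\frac{a^2R^2}{32}\ge\frac{a^2R^2}{64}.\]
By convexity, the last bound holds whenever $\norm v_{\ms}\ge R/2$. On the other hand, $\mu\norm{\st-\bt}_2^2\le R^2$, so the output satisfies
\[\Phi(\theta)\le\Psi(\theta)\le\Psi(\st)+R^2/K\le\Phi(\st)+2R^2/K .\]
For $K>128/a^2$ this forces $\norm{\theta-\st}_{\ms}<R/2$.

\emph{Runtime.} The $i$th term of $\Phi$ is $w_i\norm{X_i}_2^2$-smooth. Taking the trace in \eqref{eq:w} and using $\tau_i\ge\tau$, we may set $\bar L=CLd$. With $\lambda=\mu/K$, this gives $\bar L/\lambda\le CKd\kappa$. Next, \eqref{eq:w} gives $\norm{\nabla\Psi(\bt)}_2\le C\tau\sqrt L$, so $\Psi(\bt)-\min\Psi\le CK\kappa\tau^2$. Also $\tau/R\le K(1+\sqrt n)$, because $R\ge\sigma/\sqrt n$. Apply Fact~\ref{f:kat} with $\Delta'=\delta R^2/(2K)$. Its logarithmic factor is $O(\log(n\kappa/\delta))$, and by Markov's inequality step 3 fails with probability at most $\delta/2$.
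\end{proof}

\subsection{Full algorithm}

\begin{theorem}\label{thm:main}
In Models~\ref{m:cont} and~\ref{m:reg}, suppose $\eps\kappa\le c$, $n\ge Cd$ and $\eps n\ge\log(1/\delta)$. There is an algorithm that, given $\theta_0$ and $R_0\ge\norm{\theta_0-\st}_{\ms}$, runs in time $\tO(nd+d\sqrt{nd\kappa})$ and with probability at least $1-\delta$ returns $\theta$ with
\[\norm{\theta-\st}_{\ms}\le C\sigma\big(\sqrt{\eps\kappa}+\sqrt{d/n}\big).\]
\end{theorem}

\begin{proof}
Start from $(\theta,R)=(\theta_0,R_0)$. While $R\ge K^2R_\star$, replace $(\theta,R)$ by $(\mathsf{Halve}(\theta,R),R/2)$. There are at most $J=\lceil\log_2(2+R_0/R_\star)\rceil$ calls, and we run each with failure probability $\delta/(2J)$. Assumption~\ref{as} does not involve the iterates, so all calls may use the same data. Proposition~\ref{prop:as} and Lemma~\ref{lem:halve} complete the proof.
\end{proof}

\subsection{Removing the condition number when $\eps\lesssim d^{-1/2}$}

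We build a preconditioner by deleting samples of high $\ell_1$ sensitivity. The linear program involved is the one used to find sparse vectors in a subspace \cite{SWW12,DH14}. For $S\subseteq[n]$, let $N_S(v)=\frac1n\sum_{i\in S}|\ip{X_i}v|$.

\begin{algo}[$\mathsf{Precondition}$]
Start with $S=[n]$. While there is $j\in S$ with
\[\min\{N_S(v):\ip{X_j}v=1\}<1/(K\sqrt d),\]
delete one such $j$ from $S$. Return $\mm=\frac1n\sum_{i\in S}X_iX_i^\top$.
\end{algo}

\begin{lemma}\label{lem:pre}
If $\eps\sqrt d$ and $d/n$ are at most $K^{-2}$, then $\frac{a^2}4\ms\preceq\mm\preceq CK^2(1+\eps d+d/\sqrt n)\ms$.
\end{lemma}

\begin{proof}
Let $G_0=\{i\in G':\norm{X_i}_{\ms^{-1}}\le\frac a2K\sqrt d\}$. Assumption~\ref{as}.1 gives $\frac1n\sum_{i\in G'}\norm{X_i}_{\ms^{-1}}^2\le Cd$, so $|G_0^c|\le CK^{-2}n$ and \eqref{eq:low} applies to the indicator of $G_0$. As long as $G_0\subseteq S$, every $j\in G_0$ satisfies
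\[|\ip{X_j}v|\le\tfrac a2K\sqrt d\,\norm v_{\ms}\le K\sqrt d\,N_S(v)\quad\text{for all }v .\]
So no element of $G_0$ is ever deleted, and the lower bound follows from \eqref{eq:low}.

At termination, $|\ip{X_j}v|\le K\sqrt d\,N_S(v)$ for all $j\in S$ and all $v$. Therefore
\[N_S(v)\le N_G(v)+CK\eps\sqrt d\,N_S(v)\le N_G(v)+\tfrac12N_S(v).\]
Let $\norm v_{\ms}=1$. Assumption~\ref{as}.3, applied to the indicators of $G$ and $G'$, gives $N_G(v)\le C$ and $N_{G\setminus G'}(v)\le C\sqrt\eta$. In particular, $|\ip{X_j}v|\le CK\sqrt d$ for all $j\in S$. Splitting $S$ among $G'$, $G\setminus G'$ and $B$ yields
\[v^\top\mm v\le C+CK\sqrt{d\eta}+CK^2\eps d .\]
Finally, $\sqrt{d\eta}\le1+\eps d+d/\sqrt n$.
\end{proof}

\begin{theorem}\label{thm:free}
In Models~\ref{m:cont} and~\ref{m:reg}, suppose $\eps\sqrt d\le c$, $n\ge Cd$ and $\eps n\ge\log(1/\delta)$. Given $\theta_0$ and $R_0\ge\norm{\theta_0-\st}_{\ms}$, but not $\mu$ or $L$, a polynomial-time algorithm returns with probability at least $1-\delta$ a point $\theta$ with
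\[\norm{\theta-\st}_{\ms}\le C\sigma\big(\sqrt\eps+\eps\sqrt d+\sqrt{d/n}\big).\]
\end{theorem}

\begin{proof}
$\mathsf{Precondition}$ solves $O(n^2)$ linear programs. Change variables by $X\mapsto\mm^{-1/2}X$ and $\theta\mapsto\mm^{1/2}\theta$. This preserves Assumption~\ref{as}, the constant $a$ and the error norm, even though $\mm$ depends on the data. Lemma~\ref{lem:pre} supplies new eigenvalue bounds with ratio $\kappa'=O(1+\eps d+d/\sqrt n)$. Since $\eps d/\sqrt n\le\eps^2d+d/n$, we have $\eps\kappa'=O(\eps+\eps^2d+d/n)$. Now run the algorithm of Theorem~\ref{thm:main}.
\end{proof}

\section{Lower bounds}

\subsection{The hard instance}

Fix $\eps\in(0,1)$, $\kappa\ge2$ and $\rho\in(0,1)$ with
\begin{equation}\label{eq:rho}
\rho\le c_1\sqrt{\eps\kappa},
\end{equation}
where $c_1$ is a small absolute constant. For a unit vector $v$, the \emph{clean model} is
\[X\sim\Nor(0,\ms),\quad\ms=\id-(1-\tfrac1\kappa)vv^\top,\quad\st=\rho\sqrt\kappa\,v,\quad\xi\sim\Nor(0,1-\rho^2)\text{ independent of }X .\]
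Thus $y\sim\Nor(0,1)$ and $\norm\st_{\ms}=\rho$. Given $y$, the coordinate $x=\ip Xv$ has law $\Nor(m,s^2)$, where $m=\rho y/\sqrt\kappa$ and $s^2=(1-\rho^2)/\kappa\le\frac12$.

A sample from $P_v$ is clean with probability $1-\eps/4$ and an outlier otherwise. An outlier has $y\sim\Nor(0,2)$, and its coordinate $x$ is drawn from a law $B_y$ chosen below. In both cases, the projection of $X$ onto $v^\perp$ is an independent standard Gaussian. The contamination is additive, so the instance also lies in Huber's weaker model.

Let $p=p(y)$ be the conditional probability of an outlier given $y$. By Bayes' rule,
\begin{equation}\label{eq:p}
\frac p{1-p}\ge\frac\eps6e^{y^2/4},\qquad\text{and so }p\ge\frac\eps7 .
\end{equation}

\begin{lemma}\label{lem:match}
There are laws $B_y$, with densities supported on $[-\sqrt{3/p},\sqrt{3/p}]$, such that under $P_v$, for every $y$,
\[\E[x\mid y]=0,\qquad\E[x^2\mid y]=1,\qquad\E[x^3\mid y]=0 .\]
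\end{lemma}

\begin{proof}
By \eqref{eq:rho}, $|m|\le c_1\sqrt\eps\,|y|$. The functions $|y|^je^{-y^2/4}$ are bounded, so \eqref{eq:p} gives
\begin{equation}\label{eq:m}
(1-p)m^2\le Cc_1^2p,\qquad(1-p)|m|\le Cc_1\sqrt p,\qquad(1-p)|m|^3\le Cc_1^3 .
\end{equation}
Define $b>0$ by $pb^2/3=1-(1-p)(m^2+s^2)$. For small $c_1$ the right side lies in $[\frac13,1]$, so $p^{-1/2}\le b\le\sqrt{3/p}$.

Let $B_y$ be the law of $bt$, where $t$ has density $\frac12(1+\alpha t+\alpha't^3)$ on $[-1,1]$. Then $\E t^2=\frac13$, so the second moment is correct. The other two conditions read
\[\frac\alpha3+\frac{\alpha'}5=-\frac{(1-p)m}{pb},\qquad\frac\alpha5+\frac{\alpha'}7=-\frac{(1-p)(m^3+3ms^2)}{pb^3}.\]
This linear system is nonsingular. By \eqref{eq:m}, $pb\ge\sqrt p$ and $pb^3\ge1$, both right sides are $O(c_1)$. So $|\alpha|+|\alpha'|\le1$ for small $c_1$, and the density is nonnegative.
\end{proof}

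\subsection{The low-degree bound}

Let $P$ be the law of $N$ independent samples from $P_v$, for one uniformly random unit vector $v$. Let $Q$ have the same law of labels, with covariates drawn from $\Nor(0,\id)$ independently of each other and of the labels. Define
\[\mathrm{Adv}_D=\sup_f\frac{\E_Pf-\E_Qf}{\sqrt{\mathrm{Var}_Qf}} .\]
Here $f$ ranges over polynomials of degree at most $D$ in the covariates, whose coefficients are arbitrary square-integrable functions of the labels.

\begin{theorem}\label{thm:ld}
Under \eqref{eq:rho}, if $d\le N\le c\eps^2d^2/D$, then $\mathrm{Adv}_D^2\le CND/(\eps^2d^2)$.
\end{theorem}

\begin{proof}
Let $h_k$ be the orthonormal Hermite polynomials. Put $a_k(y)=\E[h_k(x)\mid y]$ and $A_k=\E\,a_k(y)^2$. Then $A_0=1$, and $A_1=A_2=A_3=0$ by Lemma~\ref{lem:match}.

\emph{Hermite coefficients.} Recall that $h_k(z)=\E(z+\mathrm ig)^k/\sqrt{k!}$ for $g\sim\Nor(0,1)$. Since $\norm g_{L^k}\le\sqrt k$ and $k!\ge(k/e)^k$, every random variable $z$ satisfies
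\[|\E h_k(z)|\le2^k\big(1+\norm z_{L^k}/\sqrt k\big)^k .\]
Let $k\ge4$. The clean component contributes at most $2^k(2+|y|/\sqrt k)^k$ to $|a_k(y)|$. Its mean square is at most $C^k$, because $\norm y_{L^{2k}}\le2\sqrt k$. The outlier component contributes at most $p\,2^k(1+\sqrt{3/p})^k\le C^k\eps^{1-k/2}$, by \eqref{eq:p}. Hence
\begin{equation}\label{eq:A}
A_k\le C^k\eps^{2-k}\qquad(k\ge4).
\end{equation}

\emph{Expansion.} Expand $f$ in the product Hermite basis $\{h_\alpha\}$ of the covariates. The label vector $Y$ has the same law under $P$ and $Q$, so Cauchy--Schwarz gives
\[\mathrm{Adv}_D^2\le\sum_{0<|\alpha|\le D}\E\big(\E_P[h_\alpha\mid Y]\big)^2 .\]
For a single sample and a multi-index $\alpha$ with $|\alpha|=k$, the Hermite generating function gives $\E[h_\alpha(X)\mid y,v]=a_k(y)\sqrt{k!/\alpha!}\,v^\alpha$. Under $P$, the labels are independent of $v$. Writing the square with an independent copy $v'$ and using the multinomial theorem, we obtain
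\[\mathrm{Adv}_D^2\le\sum_{0<k_1+\dots+k_N\le D}\E\ip v{v'}^{k_1+\dots+k_N}\prod_{i=1}^NA_{k_i}.\]

\emph{Summation.} Consider the tuples with $j$ nonzero entries and sum $t$. Only those with $t\ge4j$ contribute, and there are at most $N^j2^t/j!$ of them. For each, $\prod_iA_{k_i}\le C^t\eps^{2j-t}$ by \eqref{eq:A}. Moreover, $0\le\E\ip v{v'}^t\le(t/d)^{t/2}$ and $t^{t/2}/j!\le e^tD^{t/2-j}$. With $\lambda=C\sqrt{D/d}/\eps$, it follows that
\[\mathrm{Adv}_D^2\le\sum_{j\ge1}\Big(\frac{N\eps^2}D\Big)^j\sum_{t\ge4j}\lambda^t .\]
The hypothesis implies $D\le c\eps^2d$, so $\lambda\le\frac12$. The right side is therefore at most $2\sum_{j\ge1}\big(CND/(\eps^2d^2)\big)^j$, which proves the claim.
\end{proof}

\subsection{Consequences for estimation}

Low-degree bounds are a standard form of evidence for hardness \cite{KWB19}, but they do not imply it in general (see, e.g., \cite{JV26}). We therefore state exactly what we assume. For $N\ge d$, Theorem~\ref{thm:ld} proves the following statement for tests of degree $d^{\beta/2}$, in the sense that their advantage vanishes.

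\begin{hypothesis}\label{hyp}
Fix $\beta>0$. Suppose \eqref{eq:rho} holds, $\kappa$ and $1/(1-\rho^2)$ are at most $\poly(d)$, and $N\le\eps^2d^{2-\beta}$. Then no polynomial-time test has acceptance probabilities under $P$ and $Q$ that differ by at least $\frac12$ for all large $d$.
\end{hypothesis}

\begin{theorem}\label{thm:hard}
There are absolute constants $c,C_0>0$ such that the following holds under Hypothesis~\ref{hyp}. Fix $\beta,A>0$. Let $d^{-1/2+\beta}\le\eps\le c$, $8\le\kappa\le\poly(d)$ and $d\le n\le\poly(d)$. No polynomial-time estimator achieves, with probability $\frac9{10}$, error at most
\[c\,\sigma\sqrt{\eps\kappa}\quad\text{if }\eps\kappa<C_0,\qquad\qquad d^A\sigma\quad\text{if }\eps\kappa\ge C_0,\]
in any one of the following settings:
\begin{enumerate}
\item[(i)] Gaussian covariates and independent Gaussian noise, with $n\le\eps^2d^{2-\beta}$;
\item[(ii)] Model~\ref{m:reg} with $a=\frac12$;
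\item[(iii)] Model~\ref{m:reg} with $a=\frac12$ and $(\E|\ip Xu|^q)^{1/q}\le C_0\norm u_{\ms}$ for all $u$, where $q\in(2,4)$ is fixed and $\eps\ge d^{-(4-q)/4+\beta}$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose such an estimator exists. We use the hard instance with condition number $\kappa/4$, and take $C_0\ge4/c_1^2$. Write $\sigma_0=\sqrt{1-\rho^2}$.

If $\eps\kappa<C_0$, set $\rho=\frac12\sqrt{\eps\kappa/C_0}$. Otherwise set $\sigma_0=d^{-A-1}$. In both cases \eqref{eq:rho} holds and $\rho^2=\Omega(\eps)$. When run with noise bound $\sigma=C\sigma_0$, the estimator has error at most $\rho/8$, for small $c$ and large $d$.

Draw $N_0=\lfloor\eps^2d^{2-\beta}\rfloor$ samples, and note that $N_0\ge\lfloor d^{1+\beta}\rfloor$. In setting (i), give the estimator the first $n$ of them. In settings (ii) and (iii), give it $n$ uniform draws from them, with replacement. We give it $\theta_0=0$ and $R_0=2$, and stop it at its time bound. Call its output $\hatt$.

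\emph{The input is valid under $P$.} Since $\eps n,\eps N_0\to\infty$, with probability $1-o(1)$ at most $\eps n$ of the inputs are outliers. This settles (i), where we put $\zeta=0$.

In (ii) and (iii), the input is a corrupted sample from the uniform distribution $\widehat{\mathcal D}$ on the $N'=(1-O(\eps))N_0$ clean points. Write $\widehat\E$ for expectation under $\widehat{\mathcal D}$, $\widehat\ms$ for its second moment matrix, and $\st+\zeta$ for its least squares solution. Given the covariates, $\zeta\sim\Nor(0,\sigma_0^2(N'\widehat\ms)^{-1})$. The following bounds hold with probability $1-o(1)$, for all $u$:
\begin{gather*}
0.9\,\ms\preceq\widehat\ms\preceq1.1\,\ms,\qquad\widehat\E|\ip Xu|\ge\tfrac34\norm u_{\ms},\qquad\widehat\E\,\xi^2XX^\top\preceq C\sigma_0^2\ms,\\
\big(\widehat\E|\ip Xu|^q\big)^{1/q}\le C\big(1+\sqrt d/N_0^{1/q}\big)\norm u_{\ms},\\
\norm\zeta_{\ms}=o(1),\qquad|\ip\zeta\st_{\ms}|\le\rho^2/4,\qquad\max_i|\ip{X_i}\zeta|\le\sigma_0 .
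\end{gather*}
The first two lines are standard Gaussian matrix estimates \cite{Ver18}. The third and fourth bounds follow from Chevet's inequality and Gaussian concentration, applied for the third conditionally on the noise, whose maximum is $O(\sigma_0\sqrt{\log d})$. For the last line, $\E\norm\zeta_{\ms}^2=O(d/N_0)$, and the two inner products are centered Gaussians with variances $O(\rho^2/N_0)$ and $O(\sigma_0^2d/N_0)$. Here we also use $\rho^2=\Omega(d^{-1/2})$.

The residual of $\widehat{\mathcal D}$ is $\xi-\ip X\zeta$. It is orthogonal to $X$ by the normal equations. The bounds above show that $\widehat{\mathcal D}$ satisfies Model~\ref{m:reg} with $a=\frac12$, condition number at most $\kappa$, and $\sigma=C\sigma_0$. In (iii), $N_0\ge d^{q/2}$, so the moment bound holds as well when $C_0$ is large.

\emph{The output correlates with the label.} In every setting, with probability $\frac9{10}-o(1)$ we have $\norm{\hatt-\st-\zeta}_{\ms}\le\rho/4$. Then $\ip\hatt\st_{\ms}\ge\rho^2/2$ and $\norm\hatt_{\ms}\le2\rho+o(1)$. So in the clean model, the correlation between $y$ and $\ip X\hatt$ is
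\[r=\frac{\ip\hatt\st_{\ms}}{\norm\hatt_{\ms}}\ge\frac{\rho^2}{4\rho+o(1)}\ge2\eps,\]
because $\rho^2=\Omega(\eps)$ and $\eps$ is small.

\emph{The test.} Average $\mathrm{sign}(y\ip X\hatt)$ over $C/\eps^2$ fresh samples, and accept if the average exceeds $\eps/3$. Under $Q$ each term has mean zero, whatever $\hatt$ is, since $y$ is symmetric and independent of $X$. Under $P$, on the event above, each term has mean at least
\[(1-\eps/4)\tfrac2\pi\arcsin r-\eps/4\ge2\eps/3 .\]
By Chebyshev's inequality, for large $C$ the acceptance probabilities differ by more than $\frac12$. The test uses $N_0+O(d)\le\eps^2d^{2-\beta/2}$ samples, contradicting Hypothesis~\ref{hyp}.
\end{proof}

\section{Lipschitz generalized linear models}

Let $\gamma(\cdot,y)$ be convex and $1$-Lipschitz for every $y$, with $\E|\gamma(0,y)|<\infty$. For $\mu>0$, let $\st_{\rm reg}$ minimize $\E\gamma(\ip X\theta,y)+\frac\mu2\norm\theta_2^2$. Gradients are now bounded multiples of the covariates, so a single filtering pass suffices.

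\begin{theorem}\label{thm:glm}
In Model~\ref{m:cont}, suppose $\E XX^\top\preceq L\id$, $\eta\le c$ and $\eps n\ge\log(1/\delta)$. An algorithm running in time $nd\cdot\mathrm{polylog}(n/\delta)$ returns, with probability at least $1-\delta$, a point $\theta$ with $\norm{\theta-\st_{\rm reg}}_2\le C\sqrt{L\eta}/\mu$.
\end{theorem}

\begin{proof}
By optimality, there is a measurable subgradient $g(X,y)\in[-1,1]$ of $\gamma(\cdot,y)$ at $\ip X{\st_{\rm reg}}$ with $\E gX=-\mu\st_{\rm reg}$. Apply Lemma~\ref{lem:stab} to $X/\sqrt L$ and to $gX/\sqrt L$. Let $B$ consist of the corrupted indices and the set $E$ of the second application. Running $\mathsf{Filter}$ on the covariates with $\Lambda=CL$ gives $\df(w)\le C\eta$ and $\frac1n\sum_iw_iX_iX_i^\top\preceq CL\id$. Define
\[\widehat F(\theta)=\frac1n\sum_iw_i\gamma(\ip{X_i}\theta,y_i)+\frac\mu2\norm\theta_2^2 .\]
Form a subgradient of $\widehat F$ at $\st_{\rm reg}$, using $g$ outside $B$. By Lemma~\ref{lem:stab}.2, the terms outside $B$ and the regularizer together have norm at most $C\sqrt{L\eta}$. By Cauchy--Schwarz, the terms in $B$ have norm at most $C\sqrt{L\eps}$. By strong convexity, the minimizer $\hatt$ of $\widehat F$ is within $C\sqrt{L\eta}/\mu$ of $\st_{\rm reg}$.

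To approximate $\hatt$, set $\theta_1=0$ and $\theta_{t+1}=\theta_t-\frac1{\mu t}(z_t+\mu\theta_t)$, where $z_t$ is a subgradient at $\theta_t$ of a uniformly random term of the sum. Then $\E\norm{z_t}_2^2\le CLd$ and $\mu\theta_{t+1}=-\frac1t\sum_{j\le t}z_j$, so $\E\norm{z_t+\mu\theta_t}_2^2\le CLd$. For a $\mu$-strongly convex objective whose stochastic subgradients have second moment at most $V$, this iteration satisfies $\E\norm{\theta_t-\hatt}_2^2\le4V/(\mu^2t)$ \cite[Lemma 1]{RSS12}.

Thus $n$ steps reach distance $r=C\sqrt{Ld/n}/\mu$ from $\hatt$ with probability at least $\frac34$. Run $O(\log(1/\delta))$ independent copies, and return an output that is within $2r$ of more than half of the outputs. Except with probability $\delta/2$, such an output exists and is within $3r$ of $\hatt$.
\end{proof}

This also covers the Moreau envelope with parameter $\lambda$ studied in \cite{JLST21}. Its $\mu$-regularized minimizer is $(1+\lambda\mu)^{-1}$ times the point $\st_{\rm reg}$ for regularization $\mu/(1+\lambda\mu)$.

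\appendix
\section{Deferred proof of Lemma~\ref{lem:stab}}\label{app}

The truncation and Gaussian rounding steps follow the robust mean estimation literature \cite{LM21,DL22,DKP20}. Set $T=\eta^{-1/2}$ and $t=\lceil12\eps n\rceil\le14\eps n$. The events used below fail with total probability at most $3e^{-t}+4\cdot2^{-t}\le\delta/8$.

\paragraph{Truncated averages.} For a $1$-Lipschitz function $g$ with $g(0)=0$, let
\[W_g=\sup_{\norm v_2\le1}\Big|\frac1n\sum_ig(\ip{Z_i}v)-\E g(\ip Zv)\Big| .\]
Symmetrization and contraction \cite[Theorem 4.12]{LT91} give, with independent random signs $\varepsilon_i$,
\[\E W_g\le4\,\E\Big\lVert\frac1n\sum_i\varepsilon_iZ_i\Big\rVert_2\le4\sqrt{d/n}.\]
Each summand has variance at most $1$. If also $|g|\le T$, then Bousquet's inequality \cite{Bou02} gives, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:W}
W_g\le2\E W_g+C\big(\sqrt{t/n}+Tt/n\big)\le C\sqrt\eta .
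\end{equation}
We apply this to $\psi_T$, $|\psi_T|$ and $\psi_T^2/(2T)$. The last choice shows that
\begin{equation}\label{eq:sq}
\frac1n\sum_i\min(\ip{Z_i}v^2,T^2)\le1+CT\sqrt\eta\le C\quad\text{for all }\norm v_2\le1 .
\end{equation}

\paragraph{Overshoots.} For $z\in(\R^d)^n$, let $U(z)=\sup_{\norm v_2\le1}\frac1n\sum_i(|\ip{z_i}v|-T)_+$. Since $(|x|-T)_+\le x^2/(4T)$, the bound on $\E W_g$ gives
\[\E U(Z_1,\dots,Z_n)\le\frac1{4T}+4\sqrt{d/n}\le5\sqrt\eta .\]
So the set $\mathcal A=\{z:U(z)\le10\sqrt\eta\}$ has probability at least $\frac12$.

Talagrand's inequality for control by two points \cite[Theorem 3.1.1]{Tal95} states the following. With probability at least $1-2^{-t}/\Pr(\mathcal A)^2$, there are $z,z'\in\mathcal A$ such that $Z_i\in\{z_i,z_i'\}$ for all $i$ outside a set $E$ of size at most $t$. The summands of $U$ are nonnegative, so
\begin{equation}\label{eq:over}
\frac1n\sum_{i\notin E}(|\ip{Z_i}v|-T)_+\le U(z)+U(z')\le20\sqrt\eta\quad\text{for all }\norm v_2\le1 .
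\end{equation}

\paragraph{Item 2.} Write $x_i=\ip{Z_i}v$, $x=\ip Zv$ and $g=\phi\circ\psi_T$, so that $|\phi(x)-g(x)|=(|x|-T)_+$. The quantity to be bounded is at most
\[W_g+\frac1n\sum_i(1-w_i)|g(x_i)|+\frac1n\sum_iw_i(|x_i|-T)_++\E(|x|-T)_+ .\]
The first, third and fourth terms are $O(\sqrt\eta)$, by \eqref{eq:W}, \eqref{eq:over} and $\E x^2\le1$ respectively. The second is at most $C\sqrt{\df(w)}$, by Cauchy--Schwarz and \eqref{eq:sq}.

\paragraph{Item 1.} Let $\mm\succeq0$ have trace $1$, and let $\omega\sim\Nor(0,\mm)$. A centered Gaussian exceeds its standard deviation in absolute value with probability at least $\frac14$. Together with \eqref{eq:sq}, this gives
\[\frac1n\sum_i\min(Z_i^\top\mm Z_i,T^2)\le4\,\E_\omega\frac1n\sum_i\min(\ip{Z_i}\omega^2,T^2)\le C\,\E_\omega\max(1,\norm\omega_2^2)\le C .\]
The left side is the minimum over $u\in[0,1]^n$ of
\[\frac1n\sum_iu_iZ_i^\top\mm Z_i+T^2\df(u),\]
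which is affine in each of $u$ and $\mm$. By the minimax theorem, a single $u$ makes this at most $C$ for every $\mm$. Hence $\frac1n\sum_iu_iZ_iZ_i^\top\preceq C\id$ and $\df(u)\le C\eta$. The set $E'=\{i:u_i<\frac12\}$ has the required properties. \qed

\end{document}
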